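# Universal failure of CD(K,∞) on sub-Riemannian manifolds, with extensions to sub-Finsler geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a sub-Riemannian manifold with an arbitrary full-support Radon measure never satisfies CD(K,∞) unless it is Riemannian. This settles the case left open by Navarro and Pan. The proof is local, uses only the dimension-free Brunn–Minkowski inequality, and covers all smooth strongly convex sub-Finsler structures, including those of varying rank. For arbitrary norms, we prove that a non-abelian Carnot group with a locally doubling measure never satisfies CD(K,∞). This extends a recent theorem of Magnabosco and Rossi on CD(K,N), N<∞, for Haar measure.

## 1. Introduction

### Setting

Let $M$ be a connected smooth $n$-manifold without boundary, and let $X_1,\dots,X_\ell$ be smooth vector fields satisfying Hörmander's condition. Put $X_u=\sum u_iX_i$ and $\mathcal D_q=\{X_u(q):u\in\mathbb R^\ell\}$. The rank $\dim\mathcal D_q$ may vary.

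Let $\|\cdot\|_q$ be norms on $\mathbb R^\ell$ depending continuously on $q$. Minimizing $\int\|u\|_\gamma\,dt$ over curves with $\dot\gamma=X_u(\gamma)$ defines the *sub-Finsler distance* $d$. The structure is *smooth and strongly convex* if $L(q,u)=\frac12\|u\|_q^2$ is smooth on $\{u\ne0\}$ and $\partial_u^2L$ is positive definite there. The Euclidean norm gives the general sub-Riemannian manifold [ABB].

Geodesics are minimizing and have constant speed on $[0,1]$. Write $\operatorname{Ent}(\varrho\mathfrak m)=\int\varrho\log\varrho\,d\mathfrak m$. The condition $\mathrm{CD}(K,\infty)$ of Lott–Villani and Sturm [LV, St] requires that any $\mu_0,\mu_1\in\mathcal P_2$ of finite entropy be joined by an optimal plan on geodesics whose time-$t$ marginals satisfy
$$\operatorname{Ent}(\mu_t)\le(1-t)\operatorname{Ent}(\mu_0)+t\operatorname{Ent}(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).$$
For $1<N<\infty$, the condition $\mathrm{CD}(K,N)$ implies both $\mathrm{CD}(K,\infty)$ and local doubling.

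Let $Z_t(A,B)$ be the set of time-$t$ points of geodesics from $A$ to $B$. By Jensen's inequality, $\mathrm{CD}(K,\infty)$ implies that on each bounded open set $O$ there is $\kappa\ge0$ with
$$\mathfrak m(Z_t(A,B))\ge e^{-\kappa t(1-t)}\,\mathfrak m(A)^{1-t}\,\mathfrak m(B)^t\qquad(A,B\subset O\text{ compact},\ 0<t<1).\tag{BM}$$

### Best previous results

- Juillet [J] disproved Brunn–Minkowski inequalities on sub-Riemannian manifolds of rank everywhere less than $n$, with smooth positive measures. Magnabosco and Rossi [MR1] disproved $\mathrm{CD}(K,N)$ on classes of almost-Riemannian manifolds.
- Rizzi and Stefani [RS] disproved $\mathrm{CD}(K,\infty)$ on all sub-Riemannian manifolds with $\mathcal D\ne TM$, for **smooth positive measures**.
- Navarro and Pan [NP] allowed every full-support Radon measure, but required **$N<\infty$**. They explicitly leave $N=\infty$ open, because the splitting theorem they use fails there. They also note that their method does not extend to sub-Finsler manifolds.
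- After the partial results [MR2, BMRT], Magnabosco and Rossi [MR3] proved that non-abelian Carnot groups with arbitrary norms fail $\mathrm{CD}(K,N)$, for **Haar measure and $N<\infty$**.

### New results

**Theorem A.** *Let $M$ be a sub-Riemannian manifold, or more generally a smooth and strongly convex sub-Finsler manifold. Let $\mathfrak m$ be any Radon measure. If (BM) holds on an open set $O\subset\operatorname{supp}\mathfrak m$, then $\mathcal D_p=T_pM$ for every $p\in O$.*

*In particular, if $\mathcal D\neq TM$ and $\mathfrak m$ has full support, then $(M,d,\mathfrak m)$ is not $\mathrm{CD}(K,N)$ for any $K\in\mathbb R$ and $N\in(1,\infty]$.*

Thus a point where $\mathcal D_p\ne T_pM$ is never interior to the support of a $\mathrm{CD}(K,\infty)$ measure. This is sharp: such points occur on the boundary of the weighted Grushin half-plane, which is $\mathrm{CD}(0,N)$ [PW, RS].

The second theorem makes no assumption on the norm. Say that $\mathfrak m$ is *doubling near $p$* if $0<\mathfrak m(B(x,2r))\le C\,\mathfrak m(B(x,r))$ for all $x$ near $p$ and all small $r$.

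**Theorem B.**

1. *Let $(X,d,\mathfrak m)$ be a proper $\mathrm{CD}(K,\infty)$ space with $\mathfrak m$ doubling near $p$. Then no non-abelian sub-Finsler Carnot group is a pointed Gromov–Hausdorff tangent of $X$ at $p$. In particular, such a group is not $\mathrm{CD}(K,\infty)$ for Haar measure, or for any locally doubling measure.*
2. *Let $M$ be a complete sub-Finsler manifold with $\dim\mathcal D<n$ on some nonempty open set, and let $\mathfrak m$ be any full-support Radon measure. Then $(M,d,\mathfrak m)$ is not $\mathrm{CD}(K,N)$ for any $K$ and $N\in(1,\infty)$. If $\mathfrak m$ is locally doubling or absolutely continuous, it is not $\mathrm{CD}(K,\infty)$ either.*

For norms that are not smooth and strongly convex, two cases are not settled here: structures of full rank on a dense set, and $N=\infty$ with measures that are neither locally doubling nor absolutely continuous.

The idea behind Theorem A is as follows. Let $k=\dim\mathcal D_p$. Geodesics from $p$ whose initial velocity is prescribed up to an error $r$ reach a set of volume about $r^k$. A box around $p$ with $k$ sides $r$ and $n-k$ sides $r^2$ has volume about $r^{2n-k}$. So (BM) forces the box to expand at rate $2(n-k)\log(1/r)$ as it starts moving towards that set. But the rates for two opposite directions have a bounded sum.

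Throughout, $|\cdot|$ is the Euclidean norm, $B_r(q)$ is a closed Euclidean ball, and $\mathcal L$ is Lebesgue measure. Positive constants $c,C$ may change from line to line.

## 2. Smooth families of geodesics

In Sections 2 and 3 we assume the hypotheses of Theorem A. The statement is local, so we may assume that $O$ is relatively compact in a chart. We regard it as a subset of $\mathbb R^n$. In particular $\mathfrak m(O)<\infty$.

Let $L^*$ be the Legendre transform of $L$ in $u$. For $\lambda\in T_q^*M$ set
$$h(\lambda)=(\langle\lambda,X_i(q)\rangle)_i,\qquad H(\lambda)=L^*(q,h(\lambda)),\qquad u(\lambda)=\partial_hL^*(q,h(\lambda)).$$
The maps $H$ and $u$ are smooth on $\{H>0\}$. They depend only on $q$ and $\lambda|_{\mathcal D_q}$, and $u(s\lambda)=su(\lambda)$ for $s\in\mathbb R$. Moreover,
$$\langle\lambda,X_w(q)\rangle-H(\lambda)\le L(q,w),\quad\text{with equality exactly when }w=u(\lambda).\tag{2.1}$$
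The *velocity map* $\lambda|_{\mathcal D_q}\mapsto X_{u(\lambda)}(q)$ is a homeomorphism $\mathcal D_q^*\to\mathcal D_q$. Indeed, it is the gradient of the strictly convex, superlinear $C^1$ function induced by $H$ on $\mathcal D_q^*$.

Let $\phi_t$ be the Hamiltonian flow on $\{H>0\}$, and let $\pi:T^*M\to M$ be the projection. Put $\gamma_\lambda(t)=\pi\phi_t(\lambda)$ and $\operatorname{Exp}\lambda=\gamma_\lambda(1)$. The curve $\gamma_\lambda$ has control $u(\phi_t\lambda)$, and $\gamma_{\tau\lambda}(t)=\gamma_\lambda(\tau t)$.

Let $\mathcal U\subset\{H>0\}$ be the interior of the set of $\lambda$ for which each of the two curves $\gamma_{\pm\lambda}|_{[0,1]}$ lies in $O$ and is the unique geodesic between its endpoints. Put $\mathcal U_p=\mathcal U\cap T_p^*M$.

**Lemma 2.1.** *If $\pi\lambda_0\in O$ and $H(\lambda_0)>0$, then $\tau\lambda_0\in\mathcal U$ for all small $\tau>0$.*

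*Proof.* This is the classical calibration argument. Write $\lambda_0=(p,\xi_0)$. For $\xi$ near $\xi_0$, the method of characteristics gives a smooth solution of
$$\partial_tS+H(d_qS)=0,\qquad S(0,q)=\xi\cdot q$$
on $[0,\tau_0]\times W$. Here $\tau_0>0$ and the neighborhood $W\subset O$ of $p$ are independent of $\xi$. By (2.1), every curve $\gamma:[0,\tau]\to W$ with control $w$ satisfies
$$\int_0^\tau L(\gamma,w)\,dt\ge S(\tau,\gamma(\tau))-S(0,\gamma(0)).$$
Equality holds exactly when $w=u(d_qS)$ almost everywhere, and then $\gamma=\gamma_{(\gamma(0),\xi)}$.

For $q$ near $p$ and $\tau$ small, every curve from $q$ that is no longer than $\gamma_{(q,\xi)}|_{[0,\tau]}$ stays in $W$. Geodesics are precisely the minimizers of $\int L$, so this curve is, after rescaling time, the unique geodesic between its endpoints. This holds uniformly for $(q,\xi)$ near $\lambda_0$, and likewise near $-\lambda_0$. ∎

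Call $\lambda\in\mathcal U_p$ *regular* if $\operatorname{Exp}|_{T_p^*M}$ has rank $n$ at $\lambda$. In the sub-Riemannian case, the next lemma is closely related to the existence of ample geodesics [ABR].

**Lemma 2.2.** *Regular covectors are open and dense in $\mathcal U_p$.*

*Proof.* Openness is clear. Every nonempty open subset of $\mathcal U_p$ contains a nonempty open set $\Omega$ on which $\operatorname{Exp}$ has constant rank $s$ and is a submersion onto an $s$-dimensional submanifold $\Sigma$. We show that $s=n$.

The submanifold $\phi_1(\Omega)\subset T^*M$ is Lagrangian. For $y\in\Sigma$, the set $\Gamma=\phi_1(\Omega)\cap T_y^*M$ is a submanifold of dimension $n-s$. Let $E\subset T_y^*M$ be one of its tangent spaces. By the Lagrangian property, $E$ annihilates $T_y\Sigma$. By dimension, it is the whole annihilator.

All covectors in $\Gamma$ describe the unique geodesic from $p$ to $y$. They therefore have the same velocity, and hence the same restriction to $\mathcal D_y$. Thus $E$ annihilates $\mathcal D_y$, which gives $\mathcal D_y\subset T_y\Sigma$.

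So all the $X_i$, and all their brackets, are tangent to $\Sigma$. Hörmander's condition gives $s=n$. ∎

Let $\lambda_0\in\mathcal U_p$ be regular. The map $(\pi,\operatorname{Exp})$ has a smooth local inverse $\lambda(q,y)\in\mathcal U$ with $\lambda(p,\operatorname{Exp}\lambda_0)=\lambda_0$. It is defined near $\overline W\times U$, where $W$ is a small open ball around $p$ and $U$ is a small closed ball around $\operatorname{Exp}\lambda_0$. We call such a $U$ a *target* for $p$.

For $(q,y)\in W\times U$, the unique geodesic from $q$ to $y$, its initial control and its initial velocity are
$$F_t(q,y)=\gamma_{\lambda(q,y)}(t),\qquad u(q,y)=u(\lambda(q,y)),\qquad V(q,y)=X_{u(q,y)}(q).$$
All three are smooth, with bounded derivatives. For finitely many targets we use a common $W$.

## 3. Proof of Theorem A

We first differentiate (BM) at $t=0$. No regularity of $\mathfrak m$ is needed.

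**Lemma 3.1.** *Let $U_1,\dots,U_J$ be targets for $p$, and let $B_j\subset U_j$ be compact with $\mathfrak m(B_j)\ge\beta>0$. Let $\alpha_j\ge0$ with $\sum\alpha_j=1$. Let $\rho\ge0$ be smooth, not identically zero, and supported in a compact set $A\subset W$. Then*
$$\Big(\log\frac{\beta}{\mathfrak m(A)}-\kappa\Big)\int\rho\,d\mathfrak m\ \le\ \mathfrak m(A)\max_{q\in A,\ y_j\in B_j}\Big|d\rho_q\Big(\sum_j\alpha_jV(q,y_j)\Big)\Big|.\tag{3.1}$$

*Proof.* Fix $j$, and put $G_j(q)=\max_{y\in B_j}\big(-d\rho_q(V(q,y))\big)$. Let $A'\subset W$ be a compact neighborhood of $A$.

For small $t$, $q\in A$ and $y\in B_j$, the point $q'=F_t(q,y)$ lies in $A'$, and $q=q'-tV(q',y)+O(t^2)$. Hence
$$\rho(q)\le\rho_t(q'),\qquad\text{where }\rho_t=\rho+tG_j+Ct^2.$$
Expanding $\rho(q'-tV(q',y))\ge0$ shows that $\rho_t\ge0$ on all of $A'$, if $C$ is large enough.

For $0<s<\max\rho$, let $A_s=\{\rho\ge s\}$. Then $Z_t(A_s,B_j)\subset A'\cap\{\rho_t\ge s\}$. Since $\mathfrak m(A_s)\le \mathfrak m(A)$, (BM) gives
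$$\mathfrak m(A'\cap\{\rho_t\ge s\})\ge\big(e^{-\kappa}\beta/\mathfrak m(A)\big)^t\,\mathfrak m(A_s).$$
Integrating in $s$, we obtain
$$\int\rho\,d\mathfrak m+t\int G_j\,d\mathfrak m+Ct^2\mathfrak m(A')\ge\big(e^{-\kappa}\beta/\mathfrak m(A)\big)^t\int\rho\,d\mathfrak m .$$
Differentiating at $t=0$ bounds the left side of (3.1) by $\int G_j\,d\mathfrak m$. Multiply by $\alpha_j$ and sum. Since the $y_j$ vary independently, the sum of the maxima is the maximum of the sum. ∎

We will use a standard consequence of the Besicovitch differentiation theorem. For every Radon measure on an open subset of $\mathbb R^n$,
$$\liminf_{r\to0}r^{-n}\mathfrak m(B_r(q))>0\quad\text{for }\mathfrak m\text{-a.e. }q.\tag{3.2}$$
Since $O\subset\operatorname{supp}\mathfrak m$, such points are dense in $O$.

**Lemma 3.2.** *Let $U_1,\dots,U_J$ be targets for $p$, and let $c,C,r_0>0$. Suppose that for every $q$ near $p$ and every $r\le r_0$ there are compact sets $B_j\subset U_j$ and convex weights $\alpha_j$ with*
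$$\mathfrak m(B_j)\ge cr^n,\qquad\Big|\sum_j\alpha_jV(q',y_j)\Big|\le Cr\quad\text{for all }q'\in B_r(q),\ y_j\in B_j.$$
*Then $\mathfrak m\ge c'\mathcal L$ near $p$, for some $c'>0$.*

*Proof.* We may assume that all these balls $B_r(q)$ lie in $W$. Apply (3.1) with $A=B_r(q)$ and a cutoff $\rho$ that equals $1$ on $B_{r/2}(q)$ and satisfies $|d\rho|\le4/r$. With $\Theta(r)=r^{-n}\mathfrak m(B_r(q))$, it shows that
$$\Big(\log\frac c{\Theta(r)}-\kappa\Big)\Theta(r/2)\le2^{n+2}C\,\Theta(r).$$
So there is $c_1>0$, independent of $q$ and $r$, such that $\Theta(r)\le c_1$ implies $\Theta(r/2)\le\Theta(r)/2$. By iteration, it then implies $\Theta(2^{-i}r)\to0$.

At points satisfying (3.2) we must therefore have $\mathfrak m(B_r(q))\ge c_1r^n$ for all $r\le r_0$. These points are dense, and $q\mapsto\mathfrak m(B_r(q))$ is upper semicontinuous. Hence the bound holds for all $q$ near $p$. Lebesgue differentiation finishes the proof. ∎

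We now prove the theorem in four steps.

**Step 1: a lower bound on a dense open set.** Let $O'\subset O$ be the set where the rank is locally constant. It is open and dense, because the rank is lower semicontinuous.

Fix $p\in O'$, of rank $k$. Choose $k+1$ vectors forming a simplex in $\mathcal D_p$ with $0$ in its interior. This property survives positive rescaling and small perturbations. By Lemmas 2.1 and 2.2, we may therefore take the vectors to be velocities of regular covectors.

Let $U_0,\dots,U_k$ be corresponding small targets. Choose $y_j^0\in\operatorname{int}U_j$ satisfying (3.2). Since $\mathcal D$ is a vector bundle near $p$, for each $q$ near $p$ there are convex weights with $\sum\alpha_jV(q,y_j^0)=0$. Lemma 3.2 applies with $B_j=B_r(y_j^0)$. Thus $\mathfrak m\ge c\mathcal L$ near each point of $O'$.

**Step 2: a lower bound everywhere.** From now on, fix an arbitrary $p\in O$. Choose $\lambda_0=(p,\xi_0)\in\mathcal U_p$ such that both $\pm\lambda_0$ are regular and both $\operatorname{Exp}(\pm\lambda_0)$ lie in $O'$. By Lemma 2.2, these conditions define a dense open subset of $\mathcal U_p$.

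By Step 1, we can choose the corresponding targets $U_\pm$ so small that $\mathfrak m\ge c\mathcal L$ on them. For $q$ near $p$, put $y_\pm(q)=\operatorname{Exp}(q,\pm\xi_0)$. Then
$$V(q,y_+(q))+V(q,y_-(q))=0.$$
Lemma 3.2, with $B_\pm=B_r(y_\pm(q))$ and equal weights, gives $\mathfrak m\ge c\mathcal L$ near $p$.

**Step 3: an upper bound.** Since $F_1(q,y)=y$, we can fix $t\in(0,1)$ so close to $1$ that
$$|F_t(q,y)-F_t(q,y')|\ge\tfrac12|y-y'|\qquad(q\in W,\ y,y'\in U_+).$$
For small $r$, choose at least $cr^{-n}$ points $y_i$ that are $r$-separated and satisfy $B_r(y_i)\subset U_+$. For $q$ near $p$, the sets
$$Z_t(B_r(q),B_r(y_i))\subset O\cap B_{Cr}(F_t(q,y_i))$$
have overlap bounded independently of $q$ and $r$. Since $\mathfrak m(O)<\infty$, one of them has measure at most $Cr^n$. By (BM),
$$\mathfrak m(B_r(q))^{1-t}(cr^n)^t\le Cr^n.$$
Hence $\mathfrak m(B_r(q))\le Cr^n$, uniformly for $q$ near $p$ and small $r$. Together with Step 2, this gives
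$$c\mathcal L\le\mathfrak m\le C\mathcal L\quad\text{near }p.\tag{3.3}$$

**Step 4: the rank is full.** Suppose that $k=\dim\mathcal D_p<n$. After a Euclidean motion, we have coordinates $(x,z)\in\mathbb R^k\times\mathbb R^{n-k}$ with $p=0$ and $\mathcal D_p=\mathbb R^k\times\{0\}$. Fix a nonzero smooth $\psi\ge0$ supported in $\{|x|\le1,|z|\le1\}$. For small $r$, put
$$A=\{|x|\le r,\ |z|\le r^2\},\qquad\rho(x,z)=\psi(x/r,z/r^2).$$
By (3.3), both $\mathfrak m(A)$ and $\int\rho\,d\mathfrak m$ are comparable to $r^{2n-k}$. The $z$-component of each $X_i$ vanishes at $0$, so it is $O(r)$ on $A$. Therefore
$$|X_i\rho|\le C/r.\tag{3.4}$$

Fix a small $r_1>0$, independent of $r$, and define
$$E_r=\big\{\lambda\in T_p^*M:\ |\lambda-\lambda_0|\le r_1,\ \big|(\lambda-\lambda_0)|_{\mathcal D_p}\big|\le r\big\},\qquad B_\pm=\operatorname{Exp}(\pm E_r)\subset U_\pm.$$
The map $\operatorname{Exp}|_{T_p^*M}$ is a diffeomorphism near $\pm\lambda_0$, and $\mathfrak m\ge c\mathcal L$ on $U_\pm$. Hence $\mathfrak m(B_\pm)\ge cr^k$.

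On $T_p^*M$, the control $u(\lambda)$ depends only on $\lambda|_{\mathcal D_p}$. So for $q\in A$ and $y_\pm\in B_\pm$,
$$u(q,y_\pm)=u(p,y_\pm)+O(r)=\pm u(\lambda_0)+O(r).$$
Combining this with (3.4) gives
$$\big|d\rho_q\big(V(q,y_+)+V(q,y_-)\big)\big|=\Big|\sum_i\big(u_i(q,y_+)+u_i(q,y_-)\big)X_i\rho(q)\Big|\le C.$$
Now (3.1), with equal weights and $\beta=cr^k$, yields
$$2(n-k)\log(1/r)\le C.$$
This is false for small $r$. Theorem A is proved. ∎

## 4. Arbitrary norms: two reductions

Let $G$ be a Carnot group with an arbitrary norm $\|\cdot\|$ on its first layer $\mathbb R^k$. Let $x:G\to\mathbb R^k$ be the abelianization map. It is $1$-Lipschitz, and a horizontal curve $\gamma$ has control $u=(x\circ\gamma)'$.

In Sections 4 and 5, $p$ denotes a covector in $\mathbb R^k$, and
$$L(u)=\tfrac12\|u\|^2,\qquad H=L^*,\qquad e_p(u)=L(u)+H(p)-p\cdot u\ge0.$$
The zero set of $e_p$ is the subdifferential $\partial H(p)$. We write $\mathbb E$ for integration against a plan on curves, and $\mu\cdot g$ for the right translate of a measure $\mu$.

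Say that $(G,\mathfrak m)$ has *property (C)* if the $\mathrm{CD}(0,\infty)$ requirement holds for all compactly supported $\mu_0,\mu_1$ of finite entropy.

**Lemma 4.1.** *If $\mathfrak m\neq0$ is doubling on $G$ and $(G,\mathfrak m)$ has property (C), then $\mathfrak m$ is a Haar measure.*

*Proof.* Let $v$ be an exposed point of the unit ball, exposed by a covector $p$ with $p\cdot v=1$. Then
$$e_p(u)=\tfrac12(\|u\|-1)^2+(\|u\|-p\cdot u).$$
This function vanishes only at $v$ and grows quadratically. So for each $\delta>0$ we have $|u-v|^2\le\delta+C_\delta e_p(u)$.

Let $A$ be compact with $\mathfrak m(A)>0$, and let $\mu_0=\mathfrak m|_A/\mathfrak m(A)$. For large $T$, set
$$\mu_1=\int\frac{\mathfrak m|_{B(y,1/T)}}{\mathfrak m(B(y,1/T))}\,d\big(\mu_0\cdot\exp(Tv)\big)(y).$$
Doubling bounds the denominators below by $T^{-C}$, so $\operatorname{Ent}(\mu_1)\le C\log T$. Also $W_2(\mu_0,\mu_1)\le T+1/T$.

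Take the plan given by (C), and reparametrize its geodesics on $[0,T]$. Their speeds are bounded independently of $T$. The marginals give $\mathbb E\int_0^Tp\cdot u\,dt\ge T-1/T$. Therefore
$$\mathbb E\int_0^Te_p(u)\,dt\le\frac{(T+1/T)^2}{2T}+\frac T2-\Big(T-\frac1T\Big)\longrightarrow0.$$

Fix $s>0$. It follows that $\mathbb E\int_0^s|u-v|^2dt\to0$. So the law of $\gamma(s)$ converges weakly to $\mu_0\cdot\exp(sv)$, with supports in a fixed compact set. Its entropy is at most $(1-s/T)\operatorname{Ent}(\mu_0)+Cs(\log T)/T$. Jensen's inequality and lower semicontinuity give
$$-\log\mathfrak m(A\exp(sv))\le\operatorname{Ent}(\mu_0\cdot\exp(sv))\le-\log\mathfrak m(A).$$
The same holds for $-v$, so $\mathfrak m$ is right-invariant under $\exp(\mathbb Rv)$. Exposed points span $\mathbb R^k$ by Straszewicz's theorem, so these subgroups generate $G$. ∎

The next lemma is the $N=\infty$ analogue of the quotient theorem of Magnabosco and Rossi [MR3, Theorem 7.3].

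**Lemma 4.2.** *Let $G$ have step at least two, and let $\bar G$ be its quotient by a line in the top layer, with the same norm on the first layer. Then property (C) for Haar measure passes from $G$ to $\bar G$.*

*Proof.* In exponential coordinates $G=\bar G\times\mathbb R$, and Haar measure is a product. Translations in the last coordinate are isometries. The projection is $1$-Lipschitz, and horizontal curves lift with the same length.

Let $\bar\mu_0,\bar\mu_1$ have compact support and finite entropy, and let $(y_0,y_1)$ be an optimally coupled pair with these laws. Let $\zeta(y_0,y_1)$ be the least number with $d((y_0,0),(y_1,\zeta))=d(y_0,y_1)$. It is Borel and bounded on the supports.

Let $\tau$ be independent of $(y_0,y_1)$ and uniform on $[-R,R]$. Let $\mu_0,\mu_1$ be the laws of $(y_0,\tau)$ and $(y_1,\zeta+\tau)$. Their conditional densities on fibers are at most $1/(2R)$. Thus
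$$\operatorname{Ent}(\mu_i)\le\operatorname{Ent}(\bar\mu_i)-\log(2R),\qquad W_2(\mu_0,\mu_1)=W_2(\bar\mu_0,\bar\mu_1).$$

By the second identity, the plan given by (C) projects to an optimal plan on geodesics, and almost every curve keeps its length. These lengths are therefore bounded independently of $R$. So $\mu_t$ is supported in $\bar G\times[-R-C,R+C]$. By Jensen's inequality on fibers, its projection satisfies
$$\operatorname{Ent}(\bar\mu_t)\le\operatorname{Ent}(\mu_t)+\log(2R+2C)\le(1-t)\operatorname{Ent}(\bar\mu_0)+t\operatorname{Ent}(\bar\mu_1)+\log(1+C/R).$$
Let $R\to\infty$, using compactness of the set of optimal plans and lower semicontinuity of the entropy. ∎

Repeated quotients reduce any non-abelian $G$ to a group $G_\omega=\mathbb R^k\times\mathbb R$ with product
$$(x,z)(x',z')=\big(x+x',\ z+z'+\tfrac12\omega(x,x')\big),$$
where $\omega\ne0$ is a skew form, possibly degenerate.

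## 5. The groups $G_\omega$

We need a covector near which $\partial H$ varies in a direction detected by $\omega$. As in [MR3, Section 3], we find it using the distributional Hessian of $H$. An averaging argument at two scales replaces the blow-up analysis used there.

**Lemma 5.1.** *At least one of the following holds. In both cases we write $a=\omega(u_+,u_-)$ and $v=\frac12(u_++u_-)$.*

*(a) For some $p$, the set $\partial H(p)$ is a segment $[u_-,u_+]$ with $a>0$.*

*(b) There is $C$ such that, for all $\Lambda\ge1$ and $\varepsilon>0$, there are $p,u_+,u_-$ and $r>0$ with $|u_\pm|\le C$, $0<a<\varepsilon$, and*
$$e_p(u_\pm)\le Cra,\qquad|u-v|\le C\Lambda a+\frac{e_p(u)}{\Lambda r}\quad\text{for all }u\in\mathbb R^k.\tag{5.1}$$

*Proof.* For $r\ge0$, define
$$S_r(p)=\partial H(B_r(p)),\qquad o_r(p)=\operatorname{diam}S_r(p),\qquad a_r(p)=\max_{u,u'\in S_r(p)}\omega(u,u').$$
The sets $S_r(p)$ are compact, and both functions are upper semicontinuous in $(p,r)$. Let $P=\{H\le2\}$. For $r\le1$ we have $a_r\le Co_r$ on $P$.

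*Upper bound for $o_r$.* Let $s=2\sqrt k\,r$, let $(\mathbf e_i)$ be the standard basis, and put
$$Q(p)=\sum_i\big(H(p+s\mathbf e_i)+H(p-s\mathbf e_i)-2H(p)\big).$$
Subtract from $H$ a supporting affine function at $p$. The result lies between $0$ and $Q(p)$ on the convex hull of the points $p\pm s\mathbf e_i$, which contains $B_{2r}(p)$. Its subgradients on $B_r(p)$ thus have length at most $Q(p)/r$, so $o_r\le2Q/r$. Moving the second differences onto a test function gives
$$\limsup_{r\to0}\frac1r\int\varphi\,o_r\,dp\le8k\int\varphi\,d(\Delta H)\qquad(0\le\varphi\in C_c^\infty),\tag{5.2}$$
where $\Delta H$ is a nonnegative Radon measure.

*Lower bound for $a_r$.* Write $\omega(u,u')=Ju\cdot u'$ with $J$ skew. Let $H_r\ge H$ be the mollification of $H$ by a standard even kernel supported in $B_r(0)$, and let $Y=J\nabla H_r$. Then $\operatorname{div}Y=0$ and $Y\cdot\nabla H_r=0$.

Take a smooth $\chi\ge0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Integrating the divergence of $\chi(H_r)(p\cdot Y)Y$ gives
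$$\int\chi(H_r)|Y|^2dp=-\int\chi(H_r)\,p\cdot J(D^2H_r)Y\,dp.$$
The $i$-th component of $(D^2H_r)Y$ is $\omega(\nabla H_r,\partial_i\nabla H_r)$. Writing both arguments as convolutions of $\nabla H$ bounds its absolute value by $Ca_r/r$.

As $r\to0$, the left side tends to $\int\chi(H)|J\nabla H|^2dp$. This is positive, since otherwise $H$ would be constant along a segment through $0$. Hence there is $c_0>0$ with
$$\int_Pa_r\,dp\ge2c_0r\quad\text{for small }r.\tag{5.3}$$

*Choice of $p$.* Suppose that (a) fails, and fix $\Lambda$ and $\varepsilon$. On the compact set $F=\{p\in P:a_0(p)\ge\varepsilon\}$ we then have $\dim\partial H(p)\ge2$.

For a convex function on $\mathbb R^k$, the set where the subdifferential has dimension at least two is countably $\mathcal H^{k-2}$-rectifiable [AAC]. The derivative of a BV map, here $\nabla H$, gives no mass to $\mathcal H^{k-1}$-null sets [AFP, Lemma 3.76]. Thus $\Delta H(F)=0$.

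By (5.2) and $a_r\le Co_r$, there is an open set $\Omega\supset F$ with $\int_{P\cap\Omega}a_r\le c_0r$ for small $r$. Using (5.3), upper semicontinuity, and (5.2) again, we get for small $r$
$$\int_{P\setminus\Omega}a_r\ge c_0r,\qquad a_r<\varepsilon\ \text{ on }P\setminus\Omega,\qquad\int_P\Big(o_r+\frac{o_{\Lambda r}}\Lambda\Big)\le C_1r.$$
The constants $c_0,C_1$ are independent of $\Lambda$ and $\varepsilon$. So some $p\in P\setminus\Omega$ satisfies
$$o_r(p)+o_{\Lambda r}(p)/\Lambda<(2C_1/c_0)\,a_r(p).\tag{5.4}$$

Choose $p_\pm\in B_r(p)$ and $u_\pm\in\partial H(p_\pm)$ with $\omega(u_+,u_-)=a_r(p)$. Then $0<a<\varepsilon$ and $|u_\pm|\le C$. For $u_0\in\partial H(p)$,
$$e_p(u_\pm)=H(p)-H(p_\pm)-(p-p_\pm)\cdot u_\pm\le(p-p_\pm)\cdot(u_0-u_\pm)\le r\,o_r(p).$$
Finally, let $\mathbf e$ be a unit vector, $p'=p+\Lambda r\mathbf e$ and $u'\in\partial H(p')$. For every $u$,
$$0\le e_{p'}(u)\le e_p(u)+\Lambda r\,\mathbf e\cdot(u'-u).$$
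Hence $\mathbf e\cdot(u-v)\le o_{\Lambda r}(p)+e_p(u)/(\Lambda r)$. With (5.4), these estimates give (5.1). ∎

**Proposition 5.2.** *For every norm and every $\omega\ne0$, the space $(G_\omega,\mathcal L)$ fails property (C).*

*Proof.* Suppose that (C) holds, and fix $0<\theta<1/5$. For a norm $f$ on $\mathbb R^{k+1}$, the ratio $\int_{\{f\le R\}}e^{-f}\big/\int e^{-f}$ depends only on $k$ and $R$. Fix $R=R(\theta)\ge1$ so that this ratio is at least $e^{-\theta^2}$.

Let $0<\varepsilon\le R^{-2}$. Take $p,u_\pm,a,v$ from Lemma 5.1, using $\Lambda=\theta^{-1/2}$ in case (b). Put $b=a/8$. Below, constants $C$ are independent of $\theta$ and $\varepsilon$.

Define an auxiliary norm $g$ on $\mathbb R^k$ as follows.

- In case (a), split $x=x^\parallel+x^\perp$ orthogonally along $u_+-u_-$, and set $g(x)=\varepsilon|x^\parallel|+|x^\perp|/\varepsilon$.
- In case (b), set $g(x)=|x|/\sqrt b$.

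Let $f(x,z)=g(x)+|z|/b$. Let $\mu_0$ be the probability measure proportional to $e^{-f}\mathbf 1_{\{f\le R\}}\mathcal L$, and put
$$\nu_\pm=\mu_0\cdot(0,\pm b),\qquad\nu=\tfrac12(\nu_++\nu_-),\qquad\mu_1=\nu\cdot(v,0).$$

*The entropy drops.* The measure $\mu_0$ is symmetric in $z$, and
$$\mu_0(-b<z\le0)\ge\tfrac12(1-e^{-1})-\theta^2\ge\tfrac14.$$
So $|\nu_\pm(z>0)-\nu(z>0)|\ge\frac14$. Right translations preserve $\mathcal L$. Writing $\operatorname{Ent}(\cdot\,|\,\nu)$ for entropy relative to $\nu$, Pinsker's inequality gives
$$\operatorname{Ent}(\mu_0)-\operatorname{Ent}(\mu_1)=\tfrac12\operatorname{Ent}(\nu_+|\nu)+\tfrac12\operatorname{Ent}(\nu_-|\nu)\ge\tfrac18.$$
The plan given by (C) therefore satisfies
$$\operatorname{Ent}(\mu_\theta)\le\operatorname{Ent}(\mu_0)-\theta/8.\tag{5.5}$$

*The plan has small excess.* We have $(v,\pm b)=(u_\pm/2,0)(u_\mp/2,0)$. Thus $\mu_0$ can be transported to $\mu_1$ by following $u_+$ and $u_-$ for time $\frac12$ each, in random order. By optimality,
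$$\mathbb E\int_0^1L(u)\,dt\le\tfrac12\big(L(u_+)+L(u_-)\big).$$
The marginals force $\mathbb E\int_0^1u\,dt=v$. Hence
$$\mathbb E\int_0^1e_p(u)\,dt\le\tfrac12\big(e_p(u_+)+e_p(u_-)\big).\tag{5.6}$$

In case (a), this forces $u\in[u_-,u_+]$ almost everywhere. In case (b), the supports of $\mu_0,\mu_1$ lie in a fixed compact set, since $R^2b\le1$. In both cases, $|u|\le C$ along almost every geodesic.

*Comparison with a right translation.* For a geodesic with $\gamma(0)=(x_0,z_0)$, put
$$\xi(t)=\int_0^t(u-v)\,ds,\qquad D=\int_0^\theta|u-v|\,ds,\qquad\sigma=\gamma(\theta)\cdot(-\theta v,0).$$
The group law gives, in coordinates, $\sigma-\gamma(0)=\big(\xi(\theta),\ \zeta+\frac12\omega(x_0,\xi(\theta))\big)$, where
$$\zeta=\frac12\int_0^\theta\big(s\,\omega(v,u-v)+\omega(\xi,u)\big)\,ds-\frac\theta2\,\omega(\xi(\theta),v).$$
In particular $|\zeta|\le C\theta D$.

The law of $\sigma$ has the same entropy as $\mu_\theta$. Apply to it the inequality $\operatorname{Ent}(\mu)\ge-\int f\,d\mu-\log\int e^{-f}$. By the choice of $R$ and the triangle inequality for $f$,
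$$\operatorname{Ent}(\mu_\theta)\ge\operatorname{Ent}(\mu_0)-\theta^2-\mathbb E\,f(\sigma-\gamma(0)).$$
Together with (5.5), this gives
$$\frac\theta8\le\theta^2+\mathbb E\Big[g(\xi(\theta))+\frac{C\theta D+|\omega(x_0,\xi(\theta))|}b\Big].\tag{5.7}$$

In case (a), $b$ is fixed, $D\le C\theta$, and $\xi(\theta)$ is parallel to $u_+-u_-$. Thus $g(\xi(\theta))\le C\varepsilon$ and $|\omega(x_0,\xi(\theta))|=|\omega(x_0^\perp,\xi(\theta))|\le CR\varepsilon$. So (5.7) becomes
$$\theta/8\le C\theta^2+CR\varepsilon.$$

In case (b), (5.1) and (5.6) give $\mathbb ED\le Ca(\Lambda\theta+\Lambda^{-1})\le Cb\sqrt\theta$. Also $|x_0|\le R\sqrt b$ and $b<\varepsilon$. So (5.7) becomes
$$\theta/8\le C\theta^{3/2}+CR\sqrt\varepsilon.$$

In either case, letting $\varepsilon\to0$ and then taking $\theta$ small gives a contradiction. ∎

## 6. Proof of Theorem B

Lemmas 4.1 and 4.2 and Proposition 5.2 show:

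$(*)$ *No nonzero doubling measure on a non-abelian sub-Finsler Carnot group has property (C).*

**Part 1.** Suppose that $(X,d/r_j,p)\to G$ with $r_j\to0$. By doubling near $p$, a subsequence of the measures $\mathfrak m/\mathfrak m(B(p,r_j))$ converges to a nonzero, globally doubling measure $\hat{\mathfrak m}$ on $G$.

The rescaled spaces are $\mathrm{CD}(r_j^2K,\infty)$. The condition $\mathrm{CD}(K',\infty)$ is stable under pointed measured convergence [GMS], so $(G,\hat{\mathfrak m})$ is $\mathrm{CD}(-\delta,\infty)$ for every $\delta>0$. Compactness of optimal plans and lower semicontinuity of the entropy give (C). By $(*)$, $G$ is abelian. The last assertion of Part 1 follows because a Carnot group is its own tangent.

**Part 2.** A point is *equiregular* if the dimensions of the spaces spanned by brackets of length at most $j$ are constant near it, for every $j$. Such points form a dense open set. So there is a nonempty open set $O$ of equiregular points of rank less than $n$.

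At each $p\in O$, the tangent of $(M,d)$ is an $n$-dimensional sub-Finsler Carnot group whose first layer has dimension $\dim\mathcal D_p$. This is Mitchell's theorem; see [ALN, Theorem 1.5] for continuous norms. The group is non-abelian, since $\dim\mathcal D_p<n$. Part 1 now excludes $\mathrm{CD}(K,\infty)$ for locally doubling measures. It therefore excludes $\mathrm{CD}(K,N)$, $N<\infty$, for every full-support measure.

Finally, let $\mathfrak m=\varrho\operatorname{vol}$ have full support, where $\operatorname{vol}$ is a smooth positive measure. By the ball-box theorem, $\operatorname{vol}$ is locally doubling on $O$. So $\varrho$ has a Lebesgue point $p\in O$, with respect to metric balls, at which $0<\varrho(p)<\infty$.

After division by $\operatorname{vol}(B(p,r_j))$, the measures $\mathfrak m$ and $\varrho(p)\operatorname{vol}$ have the same subsequential limit on the tangent group. This limit is nonzero and doubling. If $(M,d,\mathfrak m)$ were $\mathrm{CD}(K,\infty)$, the limit would have property (C), as in Part 1. This contradicts $(*)$. ∎

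## References

[AAC] G. Alberti, L. Ambrosio, P. Cannarsa, *On the singularities of convex functions*, Manuscripta Math. 76 (1992).

[ABB] A. Agrachev, D. Barilari, U. Boscain, *A Comprehensive Introduction to Sub-Riemannian Geometry*, Cambridge Univ. Press, 2019.

[ABR] A. Agrachev, D. Barilari, L. Rizzi, *Curvature: a variational approach*, Mem. Amer. Math. Soc. 256 (2018).

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford Univ. Press, 2000.

[ALN] G. Antonelli, E. Le Donne, S. Nicolussi Golo, *Lipschitz Carnot–Carathéodory structures and their limits*, J. Dyn. Control Syst. 29 (2023).

[BMRT] S. Borza, M. Magnabosco, T. Rossi, K. Tashiro, *Measure contraction property and curvature-dimension condition on sub-Finsler Heisenberg groups*, arXiv:2402.14779.

[GMS] N. Gigli, A. Mondino, G. Savaré, *Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows*, Proc. Lond. Math. Soc. 111 (2015).

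[J] N. Juillet, *Sub-Riemannian structures do not satisfy Riemannian Brunn–Minkowski inequalities*, Rev. Mat. Iberoam. 37 (2021).

[LV] J. Lott, C. Villani, *Ricci curvature for metric-measure spaces via optimal transport*, Ann. of Math. 169 (2009).

[MR1] M. Magnabosco, T. Rossi, *Almost-Riemannian manifolds do not satisfy the curvature-dimension condition*, Calc. Var. PDE 62 (2023).

[MR2] M. Magnabosco, T. Rossi, *Failure of the curvature-dimension condition in sub-Finsler manifolds*, arXiv:2307.01820.

[MR3] M. Magnabosco, T. Rossi, *Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition*, arXiv:2612.07494.

[NP] D. Navarro, J. Pan, *Universal non-CD of sub-Riemannian manifolds*, arXiv:2507.00471.

[PW] J. Pan, G. Wei, *Examples of Ricci limit spaces with non-integer Hausdorff dimension*, Geom. Funct. Anal. 32 (2022).

[RS] L. Rizzi, G. Stefani, *Failure of curvature-dimension conditions on sub-Riemannian manifolds via tangent isometries*, J. Funct. Anal. 285 (2023).

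[St] K.-T. Sturm, *On the geometry of metric measure spaces I, II*, Acta Math. 196 (2006).
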